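# Local operators in generic quantum spin systems grow at the maximal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-th iterated commutator of a local observable with a finite-range lattice Hamiltonian has size at most $(Cn)^n$, and at most $(Cn/\log n)^n$ on a chain. The universal operator growth hypothesis of Parker, Cao, Avdoshkin, Scaffidi and Altman predicts that generic Hamiltonians reach these rates. This has been verified for particular spin-$\frac12$ models at infinite temperature.

We prove that the rates are reached, for all $n$, outside an algebraic hypersurface of Hamiltonians. The result holds for every spin, every non-scalar local observable and every equilibrium state at positive temperature. It covers nearest-neighbour interactions in all dimensions, and any range $R\ge2$ in dimension $d\ge 2$. For $d\ge2$ the Lanczos coefficients $b_n$ are of order $n$ outside a set of indices of arbitrarily small density. We do not prove that $b_n/n$ has a limit.

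We expand the commutators in trees and isolate principal trees that carry the factorial growth. Their contribution is a product of injective local maps, so it cannot cancel. A polynomial inequality then extends the growth to almost every member of more general families.

## 1. Introduction

Many formal expansions have an easy factorial upper bound, obtained by counting terms. Showing that the bound is attained is harder, because the terms have signs. Koval [K] overcame this difficulty for the Taylor series of a billiard table with a prescribed normal form. We carry his strategy over to quantum many-body dynamics.

Place a copy of the matrix algebra $M_q(\mathbb C)$, $q\ge2$, at each site of $\mathbb Z^d$. Let $\mathcal A_S$ be the algebra of a finite set $S$ of sites. Its elements are called local operators. A Hamiltonian is a formal sum $H=\sum_Y h_Y$ of self-adjoint terms $h_Y\in\mathcal A_Y$, with uniformly bounded norms and diameters. Put $LA=[H,A]$. We write $\|A\|$ for the operator norm, $\operatorname{tr}$ for the normalized trace, and $\|A\|_2^2=\operatorname{tr}A^*A$.

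Let $O$ be a local observable, that is, a self-adjoint local operator. Its correlation function at infinite temperature is
$$\operatorname{tr}(O\,e^{itL}O)=\int e^{i\omega t}\,d\nu(\omega).$$
The moments and the Lanczos coefficients of $\nu$ are defined by
$$m_{2n}=\int\omega^{2n}d\nu,\qquad b_1\cdots b_n=\min_{p\text{ monic},\ \deg p=n}\frac{\|p\|_{L^2(\nu)}}{\|1\|_{L^2(\nu)}}.$$
Set $\phi(n)=n$ for $d\ge2$ and $\phi(n)=n/\log n$ for $d=1$. Locality implies
$$\|L^nO\|\le (C\phi(n))^n,\qquad n\ge2, \tag{1.1}$$
see [Ar, B, PCASA, AD].

**Question 1** ([PCASA]). *Is the rate $\phi(n)$ attained by generic Hamiltonians, at infinite and at finite temperature?*

The hypothesis of [PCASA] says that it is, and predicts the finer asymptotics $b_n\sim\alpha\phi(n)$.

Bouch [B] found a model on $\mathbb Z^2$ whose evolution is singular at a finite complex time. Cao [C] proved maximal moment growth for quantum Ising models in $d\ge2$ and for the mixed-field Ising chain, by writing the moments as sums without signs. Shiraishi and Tasaki [ST] bounded $b_1\cdots b_n$ from below along a sequence of $n$ for the XY and XYZ models in $d\ge2$. These results concern spin $\frac12$ and infinite temperature. We know of no earlier result for generic Hamiltonians.

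### 1.1. Main results

We first define $\nu$ at finite temperature. Take a KMS state at inverse temperature $\beta\in[0,\infty)$, where $\beta=0$ means the trace. Let $\Omega$ be its GNS vector and $\mathcal L$ the generator of the dynamics, so that $\mathcal LA\Omega=(LA)\Omega$. Let $\mu$ be the spectral measure of $\mathcal L$ in the vector $O\Omega$, and put
$$d\nu=w\,d\mu,\qquad w(\omega)=\int_0^\beta e^{-u\omega}\,d\gamma(u).$$
Here $\gamma$ is any probability measure symmetric about $\beta/2$. This includes the symmetrized, Wightman and Kubo–Mori inner products.

The KMS condition gives $d\mu(-\omega)=e^{-\beta\omega}d\mu(\omega)$. Hence $\nu$ is even, and for $f\ge0$
$$w(\omega)\ge e^{-\beta|\omega|},\qquad \int f(|\omega|)\,d\nu\le2\int f(|\omega|)\,d\mu. \tag{1.2}$$
Positive constants $c,C$ may depend on $H$, $O$ and the state, but not on $n$. Range $R$ means that $H$ is the sum of the translates of one term $h\in\mathcal A_Q$, where $Q=\{0,\dots,R\}^d$.

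**Theorem 1.** *Consider the translation-invariant nearest-neighbour Hamiltonians in dimension $d\ge1$, or the Hamiltonians of range $R\ge2$ in dimension $d\ge2$. Outside the zero set of a non-zero polynomial in the couplings, every non-scalar local observable satisfies, in every KMS state,*
$$(c\phi(n))^{2n}\le m_{2n}\le(C\phi(n))^{2n}\qquad\text{for all }n\ge2. \tag{1.3}$$

The good Hamiltonians can be described explicitly. Let $V\subset M_q(\mathbb C)$ be the traceless matrices, and let $E_x$ be the normalized partial trace at the site $x$. For a local operator $h$, let $\mathcal F_x(h)$ be the space of matrices at $x$ obtained by applying a linear functional on the other sites. A space of matrices is *irreducible* if only scalars commute with it.

**Definition 1.1.** A Hamiltonian is *non-degenerate* if it is of one of the following types. The on-site terms $g_x$ are bounded and otherwise arbitrary.

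* **(N)** $d\ge2$ and $H=\sum_x\big(g_x+\sum_jh^j_{x,x+e_j}\big)$ with $h^j\in V\otimes V$. The space $\mathcal F_1(h^j)\cap\mathcal F_2(h^j)$ is irreducible for $j=1,2$.
* **(R)** $d\ge2$ and $H$ has range $R\ge2$. For $h_Q=\prod_{x\in Q}(1-E_x)h$, the space $\mathcal F_y(h_Q)$ is irreducible at every corner $y$ of $Q$.
* **(C)** $d=1$ and $H=\sum_x(g_x+h_{x,x+1})$ with $h\in V\otimes V$. The spaces $\mathcal F_1(h)$ and $\mathcal F_1(\Gamma)$ are irreducible, where
$$\Gamma=\tfrac12E_2\big[h_{12}+h_{23},[h_{23},h_{12}]\big].$$

For example, (N) holds for the XY and Heisenberg models of any spin, in any bounded field.

**Theorem 2.** *Let $H$ be of type (N) or (R), and let $O$ be non-scalar. In every KMS state, (1.3) holds, and:*

1. *$c^nn!\le b_1\cdots b_n\le C^nn!$ for all $n\ge1$;*
2. *$b_n\le Cn$, and $\#\{k\le n: b_k<\varepsilon k\}\le Cn/\log(1/\varepsilon)$ for all $n\ge1$ and $0<\varepsilon<1$;*
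3. *$e^{-C\lambda}\le\nu\{|\omega|\ge\lambda\}\le e^{-c\lambda}$ for all large $\lambda$.*

In particular, no non-scalar local observable has an entire time evolution. The exponential upper bound on high-frequency response from [ADH] is also of the right form.

**Theorem 3.** *Let $H$ be of type (C), and let $O$ be non-scalar. In every KMS state, (1.3) holds and $\max_{k\le n}b_k\ge cn/\log n$ for $n\ge2$. For all large $\lambda$,*
$$e^{-C\lambda\log\lambda}\le\nu\{|\omega|\ge\lambda\}\le e^{-c\lambda\log\lambda}.$$

Other families are covered in a weaker sense.

**Theorem 4.** *Let $\mathcal H$ be a finite-dimensional affine space of Hamiltonians containing a non-degenerate one. Fix a non-scalar $O$ and take $\beta=0$. For almost every $H\in\mathcal H$,*
$$\limsup_{n\to\infty} m_{2n}^{1/2n}/\phi(n)>0 .$$
*If $d\ge2$, then also $\limsup\,(b_1\cdots b_n)^{1/n}/n>0$.*

This applies to chains of any range, and to any list of interaction shapes that includes the nearest-neighbour bonds.

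#### 1.1.1. Principal trees and cancellations

In [K] each Taylor coefficient is a sum over trees, and the factorial growth comes from a small family of principal trees. A cone property of their recurrence excludes cancellations. Pérez-Marco's polynomial argument [PM] then passes from one example to almost all parameters.

We follow the same three steps, with two changes. The non-principal trees are removed by an orthogonal projection, so they need not be estimated. The cone property is replaced by a uniform lower bound on the local maps that make up a principal tree.

#### 1.1.2. Relation to other work

Counting the ways to grow a lattice tree is Bouch's idea. The use of the largest support to bound Lanczos coefficients is from [ST]. We use the classical H-tree in place of Bouch's trees, which gives every $n$.

Largest supports and injectivity conditions also appear in proofs that local conserved quantities are absent [S, H]. The operator $\Gamma$ is one component of Reshetikhin's integrability condition, see [GM]. Lemma 5.1 is close in spirit to the estimates for local unitaries in [AAKS].

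#### 1.1.3. Comments on the theorem assumptions

Some assumption is needed, since $\nu$ has bounded support for classical Ising models. Our conditions are sufficient but not necessary. For instance, they exclude the models of [C].

The theorems answer Question 1 for the order of growth. The asymptotics $b_n\sim\alpha\phi(n)$, and even a matching lower bound on every single $b_n$, remain open.

### 1.2. Plan of the proof

Section 2 recalls the upper bounds, and Section 3 contains the tree combinatorics. Section 4 finds one large component of $L^nO$ for $d\ge2$. Section 5 turns it into a bound on $\nu$ and proves Theorem 2. Theorems 3 and 4 are proved in Sections 6 and 7. Appendix A shows that non-degeneracy is generic, which gives Theorem 1.

## 2. Supports and upper bounds

Let $V_S$ be the tensor product of copies of $V$ over $S$, extended by the identity elsewhere. The local operators form the orthogonal sum $\bigoplus_SV_S$ for $\|\cdot\|_2$. Write $A_S$ for the component of $A$ in $V_S$. The *degree* of $A$ is the largest $|S|$ with $A_S\neq0$. From now on the terms of $H$ are decomposed so that $h_Y\in V_Y$.

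**Lemma 2.1.** *If $h\in V_Y$ and $A\in V_S$, then $[h,A]$ has components only in spaces $V_{S'}$ with $S\triangle Y\subsetneq S'\subseteq S\cup Y$.*

*Proof.* For product operators, $[h,A]$ is a commutator on $S\cap Y$ tensored with traceless factors on $S\triangle Y$. A commutator has trace zero. ∎

**Lemma 2.2.** *The bound (1.1) holds. Moreover, there is $\delta>0$ such that for every $S$ and every $B\in\mathcal A_S$,*
$$\sum_{n\ge0}\frac{\delta^n}{n!}\|L^nB\|\le2^{|S|}\|B\|. \tag{2.1}$$

*Proof.* Let $s$ bound the number of sites in a term, and let $C_0=2\sup_x\sum_{Y\ni x}\|h_Y\|$. In a non-zero nested commutator, each new term meets the previous supports. Therefore
$$\|L^nB\|\le C_0^n\,|S|(|S|+s)\cdots(|S|+(n-1)s)\,\|B\|.$$
This gives (1.1) for $d\ge2$, and (2.1) with $\delta=1/(2C_0s)$.

For $d=1$, follow the smallest interval containing the supports used so far. Suppose it is enlarged at exactly $j$ steps. Each of these steps has at most $C$ choices, and each other step has at most $C(j+1)$. Hence $\|L^nO\|\le C^n\max_{1\le i\le n+1}i^{\,n-i}$.

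Write $i=a\phi(n)$. If $a\le1$, then $i^{n-i}\le\phi(n)^n$. If $a>1$, then $\log i\ge\frac12\log n$, so $i^{n-i}\le\phi(n)^n(ae^{-a/2})^n\le\phi(n)^n$. ∎

By (1.2), this proves the upper bound in (1.3). It also gives $\int e^{\delta|\omega|}d\mu<\infty$.

**Lemma 2.3.** *The bounds (1.3) imply the tail bounds in Theorems 2 and 3.*

*Proof.* Chebyshev's inequality gives $\nu\{|\omega|\ge eC\phi(n)\}\le e^{-2n}$. For $\lambda=c\phi(n)/2$, the Cauchy–Schwarz inequality gives
$$m_{2n}\le\lambda^{2n}m_0+m_{4n}^{1/2}\,\nu\{|\omega|\ge\lambda\}^{1/2}.$$
Since $\phi(2n)\le2\phi(n)$, it follows that $\nu\{|\omega|\ge\lambda\}\ge c_1^n$ for some $c_1>0$ and all large $n$. It remains to invert $\phi$. ∎

## 3. Tree method

The vertices of a rooted tree will stand for commutators, and a vertex may be used only after its parent. We call such orderings of the vertices *increasing*. Let $T_v$ be the subtree formed by $v$ and its descendants, and put $T!=\prod_v|T_v|$.

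**Lemma 3.1.** *Let $T$ have $n$ vertices, each with at most two children. Then $T$ has $n!/T!$ increasing orderings. In a uniformly random one, the relative orders of the pairs of siblings are independent. A vertex $v$ precedes its sibling $v'$ with probability $|T_v|/(|T_v|+|T_{v'}|)$.*

*Proof.* An increasing ordering starts at the root. It continues with an arbitrary shuffle of increasing orderings of the subtrees at the children. For subtrees of sizes $a$ and $b$ there are $\binom{a+b}{a}$ shuffles, and a proportion $a/(a+b)$ of them start in the first subtree. Induction gives all the claims. ∎

The count is the classical hook formula [Kn]. It is of factorial size when $T!$ is only exponential.

**Lemma 3.2.** *For every $n\ge1$ there is a set $T\subset\mathbb Z^2$ of $n$ points with the following properties.*

1. *The nearest-neighbour graph on $T$ is a tree. Its root $(0,1)$ is the only point of $T$ with second coordinate at most $1$.*
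2. *A vertex has at most two children. If it has two, they lie on opposite sides of it.*
3. *$T!\le C^n$, with an absolute constant $C$.*

*Proof.* Let $\mathsf H_0(z)=\{z\}$. For $N\ge1$, let $\mathsf H_N(z)$ consist of:

* the horizontal segment with ends $z+(\pm2^N,0)$;
* the two vertical segments joining these ends to the points $z+(\pm2^N,\pm2^N)$;
* the four sets $\mathsf H_{N-1}(z+(\pm2^N,\pm2^N))$.

By induction, $\mathsf H_N(z)$ is a tree within $\ell^\infty$-distance $2^{N+1}-2$ of $z$. It meets the vertical line through $z$ only at $z$, and it has $6(4^N-2^N)$ other lattice points.

Let $T^N$ be the set of lattice points of $\mathsf H_N((0,2^{N+1}))$, together with the stem $(0,1),\dots,(0,2^{N+1})$. After adding the origin, all segments have endpoints in $2\mathbb Z^2$. So two adjacent lattice points of $T^N$ are always joined by a segment. This gives properties 1 and 2.

We have $4^N\le|T^N|\le6\cdot4^N$. The segments introduced at level $j$ contribute $6\cdot2^j4^{N-j}$ points, each with $|T_v|\le6\cdot4^j$. Thus
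$$\log T^N!\le6\cdot4^N\sum_{j\ge1}2^{-j}\log(6\cdot4^j)+2^{N+1}\log(6\cdot4^N)\le C4^N.$$
Given $n$, take the least $N\ge1$ with $4^N\ge n$. Let $T$ be any connected $n$-point subset of $T^N$ containing the root. Then $T!\le T^N!$ and $4^N\le4n$. ∎

## 4. Principal trees and their weights

Assume (N) or (R). A *cell* is a bond in the first case and a translate of $Q$ in the second. Let $s$ be the number of sites in a cell, and let $D\ge1$ be the degree of $O$.

**Proposition 4.1.** *For every $n\ge0$ there is a set $S$ with $|S|=D+n(s-1)$ and the following property. For every monic polynomial $p$ of degree $n$, the operator $p(L)O$ has degree at most $|S|$, and*
$$\|(p(L)O)_S\|_2\ge c^{n+1}n!\,.$$

*Proof.* The case $n=0$ is clear, so let $n\ge1$. By Lemma 2.1, a commutator raises the degree by at most $s-1$. Equality requires a cell that meets the current support in exactly one site. So for $|S|=D+n(s-1)$,
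$$(p(L)O)_S=(L^nO)_S=\sum\operatorname{ad}h_{Y_n}\cdots\operatorname{ad}h_{Y_1}O_{S'}. \tag{4.1}$$
The sum is over sets $S'$ of size $D$ and over cells $Y_1,\dots,Y_n$. Each $Y_i$ meets $S'\cup Y_1\cup\dots\cup Y_{i-1}$ in one site, and the total union is $S$.

*Step 1: the choice of $S$.* Put $\xi(x)=x_2$ in case (N), and $\xi(x)=(d-1)x_1+x_2+\dots+x_d$ in case (R). Consider all pairs $x_*\in S_0$ with $|S_0|=D$ and $O_{S_0}\ne0$. Choose one that maximizes $\xi(x_*)$. Take $T$ from Lemma 3.2 and attach a cell $Y_v$ to each $v\in T$.

In case (N), place $T$ in the first two coordinates. Let $Y_v$ be the translate by $x_*$ of the bond from $v$ to its parent. For the root, use the bond to the origin.

In case (R), for $v=(a,b)$ put
$$Y_v=x_*+Q+aR(-1,1,\dots,1)+(b-1)R(1,1,\dots,1).$$
Cubes of adjacent vertices share exactly one corner, and different neighbours use different corners. Cubes of non-adjacent vertices are at distance at least $R\ge2$.

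Let $S=S_0\cup\bigcup_vY_v$. In both cases, every site of $\bigcup_vY_v$ except $x_*$ has $\xi>\xi(x_*)$. Hence $|S|=D+n(s-1)$ and $S\cap\{\xi\le\xi(x_*)\}=S_0$.

*Step 2: only one tree contributes.* In a non-zero term of (4.1), the choice of $x_*$ forces $S'\subset\{\xi\le\xi(x_*)\}$. Thus $S'=S_0$. We claim that every cell used is one of the $Y_v$.

In case (N), such a bond lies in $S$ and has an end outside $S_0$. The claim follows from property 1 of Lemma 3.2.

In case (R), such a cube $Y$ has at most one site in $S_0$, and that site must be the corner of $Y$ with the smallest $\xi$. Let $Y'$ be $Y$ without that corner, so $Y'\subset\bigcup_vY_v$. Since $R\ge2$, the nearest-neighbour graph on $Y'$ stays connected when any one site is removed. Every bond inside $\bigcup_vY_v$ lies in a single cube, and the cubes are glued at single sites along a tree. So $Y'$ lies in one cube $Y_v$, and $Y=Y_v$.

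It follows that (4.1) is exactly the sum over the increasing orderings of $T$.

*Step 3: there is no cancellation.* Commutators with disjoint cells commute. So a term of (4.1) depends only on the relative orders of siblings. By Lemma 3.1,
$$(L^nO)_S=\frac{n!}{T!}\,\mathcal M\,O_{S_0}.$$
Here $\mathcal M$ is a composition, from the root outwards, of at most $n$ maps. Each acts on a single tensor factor $V$, and is of one of two kinds.

The first kind is $A\mapsto[h_Y,A]$, where $A$ sits at an end of the bond $Y$ or at a corner of the cube $Y$. It is injective by irreducibility. In case (R) only this kind occurs, because sibling cubes are disjoint.

The second kind occurs in case (N), at a site $x$ with children $x\pm e_j$. With $h'=h^j_{x,x+e_j}$ and $h''=h^j_{x-e_j,x}$, it is
$$W_tA=t\,[h'',[h',A]]+(1-t)\,[h',[h'',A]],\qquad t\in[0,1].$$
Let $X\in\mathcal F_1(h^j)\cap\mathcal F_2(h^j)$ be self-adjoint. Suitable functionals at the sites $x\pm e_j$ turn $W_tA$ into $[X,[X,A]]$, whatever the value of $t$.

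Since $\operatorname{ad}X$ is self-adjoint for $\|\cdot\|_2$, the equation $W_tA=0$ implies $[X,A]=0$. Such $X$ span an irreducible space, so the traceless matrix $A$ vanishes. Thus $W_t$ is injective for every $t\in[0,1]$.

By compactness, all these maps are bounded below in $\|\cdot\|_2$ by a single $\kappa\in(0,1]$. The bound survives tensoring with an identity map. Therefore $\|\mathcal MO_{S_0}\|_2\ge\kappa^n\|O_{S_0}\|_2$, and $T!\le C^n$ completes the proof. ∎

## 5. From one component to the spectral measure

At infinite temperature, orthogonality already gives $b_1\cdots b_n\ge c^nn!$. At finite temperature the spaces $V_S$ are no longer orthogonal. We instead extract the large component with unitaries supported on $S$.

**Lemma 5.1.** *Let $\theta=\delta/(\delta+\beta/2)$. Suppose that the local operator $A$ has degree at most $|S|$. Then*
$$\|A_S\|_2\le4^{|S|}\|A\|^{1-\theta}\|A\Omega\|^\theta. \tag{5.1}$$
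*If $A\in\mathcal A_S$, the same bound holds for $\|A\|_2$.*

*Proof.* For $\beta=0$ this is immediate, so let $\beta>0$. We use a standard fact about KMS states [BR, §5.3]. There is an antiunitary involution $J$ fixing $\Omega$ such that $e^{-\beta\mathcal L/2}B\Omega=JB^*\Omega$, and $JBJ$ commutes with the represented algebra, for every $B$ in that algebra.

For a unitary $U\in\mathcal A_S$, consider $Ae^{-z\mathcal L}U\Omega$ on the strip $-\delta\le\operatorname{Re}z\le\beta/2$. It is bounded, continuous, and holomorphic inside. On the left edge its norm is at most $2^{|S|}\|A\|$, by (2.1).

On the right edge, $e^{-z\mathcal L}U\Omega=U'\Omega$ with $U'$ a unitary commuting with $A$. So the norm there equals $\|A\Omega\|$. The three lines theorem at $z=0$ gives
$$\|AU\Omega\|\le2^{|S|}\|A\|^{1-\theta}\|A\Omega\|^\theta. \tag{5.2}$$

For $B\in\mathcal A_S$, the Haar average of $\|BU\Omega\|^2$ over such $U$ is $\|B\|_2^2$. This proves the last claim.

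If $A$ has degree at most $|S|$, then $A_S=\prod_{x\in S}(1-E_x)A$. Each $E_x$ is an average of unitary conjugations. So $A_S$ is a combination of operators $U_1^*AU_1$, with $U_1\in\mathcal A_S$ unitary and total mass at most $2^{|S|}$. Hence $\|A_SU\Omega\|\le2^{|S|}\sup_{U_1}\|AU_1\Omega\|$. Averaging over $U$ and using (5.2) gives (5.1). ∎

For $p=\sum_jp_j\omega^j$, put $|p|_n=\sum_j|p_j|n^j$. This norm is submultiplicative.

**Proposition 5.2.** *Assume (N) or (R). Then $\|p\|_{L^2(\nu)}\ge c^n|p|_n$ for every $n\ge1$ and every polynomial $p$ of degree at most $n$.*

*Proof.* We start with a tail estimate. If $\deg p\le n+1$ and $|\omega|\ge n$, then $|p(\omega)|\le|p|_n(|\omega|/n)^{n+1}$. If $K$ is large and $|\omega|\ge Kn$, then $(|\omega|/n)^{2n+2}\le e^{\delta|\omega|/2}$. So for all large $K$, uniformly in $n$,
$$\int_{|\omega|>Kn}|p|^2d\mu\le C|p|_n^2\,e^{-\delta Kn/2}. \tag{5.3}$$
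By (1.2), the same holds for $\nu$.

Now factor $p=p_1p_2$, where $p_1$ is monic and contains exactly the roots of modulus at most $2Kn$. Let $j=\deg p_1$ and $A=p_1(L)O$. Then
$$|p_1|_n\le(3K)^nn^j,\qquad\|A\|\le C^n|p_1|_n,$$
the second bound by (1.1).

Apply Proposition 4.1 in degree $j$, together with (5.1) and $j!\ge e^{-n}n^j$. We obtain
$$\|p_1\|_{L^2(\mu)}=\|A\Omega\|\ge(c_1K^{-1/\theta})^nn^j,$$
with $c_1>0$ independent of $K$. This bound is polynomial in $K$, while (5.3) decays exponentially in $K$. So we can fix $K$, independently of $n$ and $p$, such that at least half of $\int|p_1|^2d\mu$ comes from $[-Kn,Kn]$.

On this interval, every root $z$ of $p_2$ satisfies $|\omega-z|\ge(n+|z|)/4$. Hence $|p_2(\omega)|\ge4^{-n}|p_2|_n$ there. Also $w\ge e^{-\beta Kn}$ on this interval. Multiplying the bounds gives
$$\|p\|_{L^2(\nu)}\ge c^n|p_1|_n|p_2|_n\ge c^n|p|_n.\qquad∎$$

**Proof of Theorem 2.** A monic polynomial of degree $n$ has $|p|_n\ge n^n$. So Proposition 5.2 gives the lower bounds in (1.3) and in part 1. The upper bound in part 1 follows by testing $p=\omega^n$. Part 3 is Lemma 2.3.

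Let $\pi_n$ be the $n$-th orthonormal polynomial of $\nu$, with $n\ge1$. Proposition 5.2 gives $|\pi_n|_n\le C^n$. The three-term recurrence and (5.3), with $K$ large, give
$$b_{n+1}^2\le\int\omega^2\pi_n^2\,d\nu\le K^2n^2+Cn^2C^{2n}e^{-\delta Kn/2}\le C'n^2.$$
Thus $b_k\le C_1k$ for all $k$, with some $C_1\ge1$.

By part 1, the non-negative numbers $\log(C_1k/b_k)$, $k\le n$, sum to at most $Cn$. Each $k$ with $b_k<\varepsilon k$ contributes at least $\log(1/\varepsilon)$. This proves part 2. ∎

## 6. Spin chains

On a chain the support can grow only at its two ends, so the components of largest degree are too small. We use a different principal tree, in which the operator advances to the right and leaves holes behind it.

Assume (C). Normalize $\|O\|=1$, and let $0$ be the rightmost site on which $O$ acts non-trivially. Until the last step of this section we take $\beta=0$.

### 6.1. The principal tree

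Let $\ell=4k$. Let $P$ be the orthogonal projection onto the sum of the spaces $V_S$ with
$$S\cap[1,\infty)=\{1,\dots,\ell\}\setminus\{1,4,\dots,3k-2\}.$$

**Lemma 6.1.** *For all large $k$, $\ \|PL^{5k}O\|_2/(5k)!\ge c^\ell/\ell!$.*

*Proof.* By Lemma 2.1, each commutator adds one site to the support, removes one, or leaves it unchanged. To reach the range of $P$, each of the sites $1,\dots,\ell$ must be added, and each of the $k$ holes must later be removed. This uses all $5k$ steps. In particular, only $(1-E_0)O\neq0$ contributes.

The additions occur from left to right. A site $x=3i-2$ is removed after $x+1$ has been added. The removal is performed by $E_x\operatorname{ad}h_{x-1,x}$ or by $E_x\operatorname{ad}h_{x,x+1}$.

So the steps form a tree $T$: a path of $\ell$ additions with $k$ leaves attached. It satisfies $T!\le(5k)^\ell\le C^\ell\ell!$. The sibling of the removal of $x$ is the addition of $x+2$. By Lemma 3.1, the removal comes first with probability at most $1/k$.

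Apart from these sibling pairs, steps whose order is not forced act on disjoint sites. Lemma 3.1 therefore gives
$$PL^{5k}O=\frac{(5k)!}{T!}\,\mathcal M\,(1-E_0)O.$$
Here $\mathcal M$ consists of $k$ block maps followed by $k$ plain additions, each acting on the current rightmost factor $V$. The plain additions are injective, since $\mathcal F_1(h)$ is irreducible.

Label the sites of a block $1,2,3,4$, with the hole at $2$. Each block map differs by $O(1/k)$ from the map in which the removal comes last:
$$GA=E_2\big[h_{12}+h_{23},[h_{34},[h_{23},[h_{12},A_1]]]\big].$$
It suffices to show that $G$ is injective.

Write $h=\sum_aX_a\otimes Y_a$, and put
$$t_{eab}=\operatorname{tr}(X_b[Y_a,Y_e]),\qquad t'_{aeb}=\operatorname{tr}(Y_a[X_e,X_b]).$$
The inner triple commutator equals $\sum[X_a,A]\otimes[X_b,Y_a]\otimes[X_c,Y_b]\otimes Y_c$. Hence, on the sites $1,3,4$,
$$GA=\sum t_{eab}\,[X_e,[X_a,A]]\otimes[X_c,Y_b]\otimes Y_c+\sum t'_{aeb}\,[X_a,A]\otimes[Y_e,[X_c,Y_b]]\otimes Y_c.$$
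In the same way,
$$\Gamma=\tfrac12\sum t_{eab}\,[X_e,X_a]\otimes Y_b+\tfrac12\sum t'_{aeb}\,X_a\otimes[Y_e,Y_b]. \tag{6.1}$$
The coefficient $t_{eab}$ is antisymmetric in $e,a$, and $t'_{aeb}$ is antisymmetric in $e,b$. The Jacobi identity now gives
$$GA=[h_{34},[\Gamma,A_1]].$$
By (C), this is a composition of two injective maps. So for large $k$ all factors of $\mathcal M$ are uniformly bounded below, and the lemma follows. ∎

### 6.2. Lower bound at high frequencies

Let $\sigma$ be the normalization of $PL^{5k}O$ in $\|\cdot\|_2$, and put
$$F(z)=\langle\sigma,e^{z\mathcal L}O\rangle=\int e^{z\omega}f(\omega)\,d\mu(\omega),\qquad\|f\|_{L^2(\mu)}\le1.$$
By (1.1), all exponential moments of $\mu$ are finite, so $F$ is entire. By Lemma 6.1, its Taylor coefficient of order $5\ell/4$ is at least $c^\ell/\ell!$.

On the imaginary axis we have the Lieb–Robinson bound [LR]
$$|F(it)|\le(C_1|t|)^\ell/\ell!,\qquad C_1=\max(1,2\|h\|). \tag{6.2}$$
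To see it, let $O_j(t)$ be the evolution of $O$ under the terms supported in $(-\infty,j]$, and put $O_{-1}=0$. The operator $O_{j-2}$ commutes with $h_{j-1,j}$. So Duhamel's formula bounds both $\|O_j(t)-O_{j-1}(t)\|$ and $\|e^{itL}O-O_{j-1}(t)\|$, for $j\ge1$ and $t\ge0$, by
$$2\|h\|\int_0^t\|O_{j-1}(u)-O_{j-2}(u)\|\,du.$$
Negative times are the same. Induction gives (6.2), because $O_{\ell-1}(t)$ is orthogonal to $\sigma$.

**Lemma 6.2.** *There is $r\ge1$ such that $\mu\{|\omega|>\ell/r\}\ge(\ell!)^{-4}$ for all large $\ell$ divisible by $4$.*

*Proof.* Choose $r\ge1$ with $2eC_1r^{-1/4}\le c/2$, where $c\le1$ is the constant of Lemma 6.1. Suppose the inequality fails for some $\ell$. Split $F=F_1+F_2$ according to $|\omega|\le\ell/r$ or $|\omega|>\ell/r$.

By the Cauchy–Schwarz inequality, $|F_2|\le1/\ell!$ on the imaginary axis. Applying it twice gives $|F_2|\le C_r/\ell!$ on the circle $|z|=r$, with $C_r$ independent of $\ell$.

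The function $F_1(z)e^{-\ell z/r}(1+z)^{-\ell}$ is bounded in the right half-plane. By (6.2), it is at most $2C_1^\ell/\ell!$ on the boundary. The Phragmén–Lindelöf principle extends this bound to the half-plane. The left half-plane is treated in the same way. Thus $|F_1|\le2(2eC_1r)^\ell/\ell!$ on $|z|=r$.

Cauchy's estimate for the coefficient of order $5\ell/4$ now gives
$$c^\ell\le r^{-5\ell/4}\big(2(2eC_1r)^\ell+C_r\big)\le(2+C_r)(c/2)^\ell.$$
This is false for large $\ell$. ∎

**Proof of Theorem 3.** For large $n$, choose a multiple $\ell$ of $4$ in $[\phi(n)/2,\phi(n)]$. Lemma 6.2 gives
$$\|L^nO\|_2^2\ge(\ell/r)^{2n}\ell^{-4\ell}\ge(c\phi(n))^{2n}.$$
It also shows that $L^nO\ne0$ for every $n$, so small $n$ affect only the constant.

Now take any KMS state. The operator $L^nO$ is supported on at most $Cn$ sites. The last claim of Lemma 5.1, with (1.1), gives
$$\int\omega^{2n}d\mu=\|(L^nO)\Omega\|^2\ge(c\phi(n))^{2n}.$$
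The part of this integral over $|\omega|>K\phi(n)$ is at most $(K\phi(n))^{-2n}\int\omega^{4n}d\mu$. By (1.1), this is less than half of the whole for a fixed large $K$. On the remaining interval $w\ge e^{-\beta K\phi(n)}\ge c^n$. This proves (1.3).

The tail bounds follow from Lemma 2.3. Since $\nu$ is even, its Jacobi matrix has zero diagonal. Hence $m_{2n}\le m_0(2\max_{k\le n}b_k)^{2n}$, which gives the claim about $b_k$. ∎

## 7. Dealing with arbitrary families

We use Pérez-Marco's argument with the Remez inequality [BE, §5.1]. If $P$ is a real polynomial of degree at most $N$, and $E$ is a subset of positive measure of a bounded interval $I$, then
$$\sup_I|P|\le(4|I|/|E|)^N\sup_E|P|.$$

**Lemma 7.1.** *Let $P_n$ be real polynomials on $\mathcal H$ of degree at most $N_n$, and let $a_n>0$. Suppose $|P_n(H_*)|^{1/N_n}\ge a_n$ at one point $H_*$, for all large $n$. Then $\limsup|P_n(H)|^{1/N_n}/a_n>0$ for almost every $H$.*

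*Proof.* Otherwise the ratios tend to zero on a set of positive measure. Some line through $H_*$ meets this set in positive length. By Egorov's theorem, the convergence is uniform on a bounded subset $E$ of that line with $|E|>0$. Apply the Remez inequality on an interval containing $E$ and $H_*$. The ratios then tend to zero at $H_*$, a contradiction. ∎

**Proof of Theorem 4.** Let $H_*\in\mathcal H$ be non-degenerate. The moment $m_{2n}=\|L^nO\|_2^2$ is a polynomial in $H$ of degree at most $2n$. Lemma 7.1 and (1.3) at $H_*$ give the first claim.

For the second claim, consider the Gram determinant
$$\mathcal D_n=\det\big(\langle L^iO,L^jO\rangle\big)_{0\le i,j\le n}=\|O\|_2^{2n+2}\prod_{k=1}^n(b_1\cdots b_k)^2.$$
It is a polynomial in $H$ of degree at most $n(n+1)$. By Theorem 2, $\mathcal D_n^{1/(n(n+1))}\ge cn$ at $H_*$. If $(b_1\cdots b_k)^{1/k}=o(k)$ at some $H$, then $\mathcal D_n^{1/(n(n+1))}=o(n)$ there. By Lemma 7.1, this happens only on a null set. ∎

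## Appendix A. Non-degeneracy is generic

We deduce Theorem 1 from Theorems 2 and 3.

Condition (N) holds whenever the coefficient matrices of $h^1,h^2\in V\otimes V$ are invertible. Indeed, all four spaces $\mathcal F_i(h^j)$ then equal $V$.

Each irreducibility requirement in (R) and (C) says that a map $A\mapsto[B,A]$ on $V$ is injective, where $B$ depends polynomially on $h$. So it says that a Gram determinant, which is a polynomial in the couplings, does not vanish. We need only one example of each type.

Let $S^1,S^2,S^3$ be the spin matrices of size $q$. Any two of them span an irreducible space. For (R), take $h=\sum_a(S^a)^{\otimes Q}$.

For (C), take $h=\sum J_{ab}S^a\otimes S^b$, and let $\tilde J$ be the cofactor matrix of $J$. In (6.1) put $X_a=S^a$ and $Y_a=\sum_bJ_{ab}S^b$. Then
$$[X_a,X_e]=i\sum_f\epsilon_{aef}S^f,\qquad[Y_a,Y_e]=i\sum_{f,b}\epsilon_{aef}\tilde J_{fb}S^b,$$
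and therefore
$$\Gamma=\operatorname{tr}\big((S^1)^2\big)\sum_{a,b}(\tilde JJ-J\tilde J)_{ab}\,S^a\otimes S^b.$$
For
$$J=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix}$$
we get $\tilde JJ-J\tilde J=\operatorname{diag}(1,-1,0)$. So $\mathcal F_1(h)$ and $\mathcal F_1(\Gamma)$ both contain $S^1$ and $S^2$, and (C) holds. ∎
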